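\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}

\newcommand{\odd}{\mathrm{odd}}
\newcommand{\puso}{\mathrm{puso}}
\newcommand{\border}{\mathrm{border}}
\newcommand{\bow}{\mathrm{bow}}
\newcommand{\G}{\mathcal{G}}

\title{The Number of Pseudo Unique Sink Orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  A pseudo unique sink orientation (PUSO) of the $n$-cube has a unique
  sink in each proper face, but not in the whole cube. Bosshard and
  G\"artner placed the binary logarithm of the number of PUSOs between
  $\Omega(2^n/n)$ and $O(2^n)$ and asked for its true
  growth~\cite{BG}. We answer this question, including the leading
  constant: the number of PUSOs is $2^{(1+o(1))2^n/n}$. Equivalently,
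  there are $2^{(2+o(1))2^n/n}$ odd unique sink orientations. The upper
  bound comes from an encoding of the unique sink orientations whose
  2-faces are all bows. The lower bound comes from a construction that
  doubles the previous exponent.
\end{abstract}

\section{Introduction}

\paragraph{Unique sink orientations.}
If the edges of a cube are directed so that each face has exactly one
sink, the result is called a unique sink orientation (USO). Such
orientations arose in the work of Stickney and Watson on linear
complementarity problems~\cite{StW}, and their combinatorial theory was
developed by Szab\'o and Welzl~\cite{SzW}. Counting is one way of
measuring how much structure a class of USOs has. Matou\v{s}ek proved
that the $n$-cube has $n^{\Theta(2^n)}$ USOs~\cite{Mat}, and Foniok,
G\"artner, Klaus and Sprecher estimated the sizes of several
subclasses~\cite{FGKS}.

\paragraph{Pseudo unique sink orientations.}
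The minimal obstructions to the USO property are the pseudo unique sink
orientations (PUSOs) of Bosshard and G\"artner~\cite{BG}. These authors
showed that the number $\puso(n)$ of PUSOs of the $n$-cube is twice the
number of \emph{odd} USOs of the $(n-1)$-cube. With logarithms to base
$2$, their counting theorem~\cite[Theorem 22]{BG} gives
\[
  \frac{2^{n-1}}{n}+1\ \leq\ \log\puso(n)\ <\ 0.415\cdot 2^n,
\]
where the lower bound is for powers of two $n\geq4$, and the upper bound
for $n\geq 6$. They left the asymptotics of $\log\puso(n)$ as an open
problem, and we are not aware of later progress on it. We prove that
\[
  \log\puso(n)=(1+o(1))\,\frac{2^n}{n}.
\]
So the upper bound drops by a factor of order $n$, the lower bound grows
by a factor of $2$, and the two meet.

Here is the reason for the answer. An odd USO is described by one bit
per vertex, and at each vertex it induces a tournament on the
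coordinates. If the bit of a vertex is hard to predict, its tournament
is nearly transitive. Arcs of a tournament that can be reversed
independently without losing transitivity form a matching. As a result,
a typical cube vertex has at most two unpredictable neighbors, which
leaves about $2\cdot 2^n/n$ free bits. Our construction shows that this
many can indeed be free.

\paragraph{Related methods.}
The upper bound follows the pattern of the container method of Kleitman
and Winston~\cite{KW}, extended to hypergraphs in~\cite{BMS,ST}: a short
fingerprint determines the object outside a small set. We do not invoke
a container theorem, but two applications of the method are close in
spirit. Bansal, Pendavingh and van der Pol combine it with short local
descriptions to count matroids~\cite{BPP}. Balogh, Treglown and Wagner
use it in several stages to show that there are at most
$2^{(1+o(1))2^n/n}$ single-error-correcting codes of length
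$n$~\cite{BTW}. Our tournaments are the L-graphs of Gao, G\"artner and
Lamperski~\cite{GGL}, extended to all coordinates.

The lower bound builds on the idea of Bosshard and G\"artner to
complement the vertices of such a code in the Klee-Minty cube. By the
result of~\cite{BTW}, even using all codes would give only half of the
correct exponent. We get the other half by also complementing vertices
that are close to each other.

\paragraph{Overview of the paper.}
Section~\ref{sec:cubes} collects notation and known facts.
Section~\ref{sec:bow} describes USOs whose 2-faces are bows by Boolean
functions, and constructs many odd USOs. Section~\ref{sec:lists} shows
that in any USO, a small sample of outmap values leaves few options for
each of the others. Sections~\ref{sec:loose} and~\ref{sec:tests} develop
the encoding; the first brings the number of unknown bits close to the
right order, and the second obtains the right constant.
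Section~\ref{sec:counting} derives the counting theorem, and
Section~\ref{sec:conclusion} lists some remaining questions.

\section{Cubes, Outmaps and Odd USOs}\label{sec:cubes}

The vertex set of the $n$-cube is $Q=2^{[n]}$, where
$[n]=\{1,\ldots,n\}$. We write $\oplus$ for symmetric difference and
abbreviate $W\oplus\{i\}$, $W\oplus\{i,j\}$, \dots\ as $W\oplus i$,
$W\oplus ij$, \dots. The \emph{distance} of $U$ and $V$ is
$|U\oplus V|$, and edges join vertices at distance $1$. The \emph{face}
through $U$ with \emph{carrier} $J\subseteq[n]$ consists of the vertices
$V$ with $U\oplus V\subseteq J$.

The \emph{ball} $B(U)$ consists of $U$ and its $n$ neighbors, and
$B(R)=\bigcup_{U\in R}B(U)$ for $R\subseteq Q$. Balls with distinct
centers share two vertices if the centers have distance $1$ or $2$, and
none otherwise.

An orientation is identified with its \emph{outmap} $\phi$, where
$\phi(V)\subseteq[n]$ is the set of coordinates of the edges leaving
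$V$. We write $\phi(V)_j=1$ if $j\in\phi(V)$, and $\phi(V)_j=0$
otherwise. Bits are added modulo $2$. By~\cite[Lemma 2.3]{SzW}, $\phi$
is a USO if and only if
\begin{equation}\label{eq:uso}
  (\phi(U)\oplus\phi(V))\cap(U\oplus V)\neq\emptyset
  \quad\text{for all } U\neq V.
\end{equation}
In this case, $V\mapsto\phi(V)\cap J$ maps each face with carrier $J$
bijectively to $2^J$.

Facets of PUSOs are called \emph{border} USOs, and inverting their
outmaps yields the \emph{odd} USOs. Let $\border(n)$ and $\odd(n)$ count
these on the $n$-cube. A 2-face is a \emph{bow} if exactly one of its
two pairs of parallel edges is oppositely directed. We need the
following results from~\cite[Sections 6 and 7]{BG}.

\begin{theorem}[Bosshard and G\"artner]\label{thm:BG}\leavevmode
\begin{itemize}
\item[(i)] A USO $\phi$ is odd if and only if
  $U\oplus V\not\subseteq\phi(U)\oplus\phi(V)$ for all distinct $U,V$ at
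  even distance.
\item[(ii)] Every 2-face of an odd USO is a bow.
\item[(iii)] $\border(n)=\odd(n)$, and $\puso(n)=2\,\odd(n-1)$ for
  $n\geq2$.
\end{itemize}
\end{theorem}

\section{Bow Unique Sink Orientations}\label{sec:bow}

Our upper bound uses oddness only through Theorem~\ref{thm:BG}~(ii), so
we give this property a name.

\begin{definition}[Bow USO]
  A \emph{bow USO} is a USO in which every 2-face is a bow. The number
  of bow USOs of the $n$-cube is denoted by $\bow(n)$.
\end{definition}

For $f:Q\to\{0,1\}$, define an orientation $\phi_f$ by
\begin{equation}\label{eq:phif}
  \phi_f(V)_j=|V\cap\{j,\ldots,n\}|+f(V)+f(V\oplus j) \pmod 2.
\end{equation}
Then $\phi_0$ is the Klee-Minty cube, and $\phi_f$ arises from it by
\emph{complementing} (reversing all edges at) each vertex $V$ with
$f(V)=1$ in turn. For a vertex $W$ and coordinates $i\neq j$, put
$a_W(i,j)=\phi_f(W)_j+\phi_f(W\oplus i)_j$. By (\ref{eq:phif}),
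\begin{equation}\label{eq:arc}
  a_W(i,j)=\mathbf{1}_{j<i}+f(W)+f(W\oplus i)+f(W\oplus j)+f(W\oplus ij),
\end{equation}
and hence $a_W(i,j)+a_W(j,i)=1$.

\begin{lemma}\label{lem:switch}
  The orientations in which every 2-face is a bow are exactly the
  $\phi_f$. Moreover, $\phi_f=\phi_g$ if and only if $f+g$ is constant.
\end{lemma}

\begin{proof}
  The identity $a_W(i,j)+a_W(j,i)=1$ says that all 2-faces of $\phi_f$
  are bows. Conversely, let all 2-faces of $\phi$ be bows. Reversing one
  edge of a 2-face turns a bow into a non-bow and vice versa. So the set
  of edges on which $\phi$ and $\phi_0$ differ contains an even number
  of edges of each 2-face. The 2-faces generate the cycle space of the
  cube, so this set is a cut. If $f$ is the indicator function of one
  side, then $\phi=\phi_f$. The last statement holds because the cube is
  connected.
\end{proof}

Let $\G_n$ be the set of all $f$ for which $\phi_f$ is a USO. Then
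\begin{equation}\label{eq:G}
  |\G_n|=2\,\bow(n)\geq 2\,\odd(n).
\end{equation}

\begin{definition}[Vertex tournament]
  Given $f$, the \emph{tournament} $T_W$ of a vertex $W$ has node set
  $[n]$ and an arc $i\to j$ whenever $a_W(i,j)=1$.
\end{definition}

Changing $f(W)$ reverses all arcs of $T_W$, so it does not affect which
triangles are cyclic. The next lemma says that one cyclic triangle
suffices to recover $f(W)$.

\begin{lemma}[Forcing]\label{lem:force}
  Let $f\in\G_n$, let $\tau$ be a cyclic triangle of $T_W$, and let $F$
  be the face through $W$ with carrier $\tau$. If $g\in\G_n$ agrees with
  $f$ on the seven vertices of $F\setminus\{W\}$, then $g(W)=f(W)$.
\end{lemma}

\begin{proof}
  Let the triangle be $i\to j\to l\to i$, and put
  $\psi(V)=\phi_f(V)\cap\tau$. The values of $\psi$ at $W\oplus i$,
  $W\oplus j$, $W\oplus l$ are $\psi(W)\oplus ij$, $\psi(W)\oplus jl$,
  $\psi(W)\oplus il$. Together with $\psi(W)$, these are all four
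  subsets of $\tau$ of one parity. Since $\psi$ is injective on $F$, the
  number $|\psi(W)|+|\psi(W\oplus ijl)|$ is odd.

  If $g(W)\neq f(W)$, then $\tau$ is also cyclic for $g$, so the
  corresponding number for $g$ is odd as well. But passing from $f$ to
  $g$ replaces $\psi(W)$ by $\tau\setminus\psi(W)$ and preserves
  $\psi(W\oplus ijl)$. This changes the parity, a contradiction.
\end{proof}

We end this section with the construction for the lower bound. A
\emph{code of length $r$} is a set $C\subseteq 2^{[r]}$ whose elements
have pairwise distance at least $3$. In~\cite{BG}, the complemented
vertices come from a code of length $n$. We group the coordinates into
consecutive pairs and use a code of half the length, which can be twice
as dense.

\begin{lemma}[Paired coordinates]\label{lem:pairs}
  Let $n\geq 2$, $r=\lfloor n/2\rfloor$, and let $C$ be a code of length
  $r$. Put
  \[
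    \pi(V)=\{b\in[r]: |V\cap\{2b-1,2b\}|=1\},\qquad
    S_C=\{V\in Q:\pi(V)\in C\}.
  \]
  If $f$ vanishes outside $S_C$, then $\phi_f$ is an odd USO.
\end{lemma}

\begin{proof}
  We add a dummy coordinate $n+1$ with the convention $V\oplus(n+1)=V$.
  Formula (\ref{eq:phif}) then gives $\phi_f(V)_{n+1}=0$. Partition
  $[n+1]$ into the \emph{blocks} $\{2b-1,2b\}$, $b\in[r]$, and
  $\{2r+1,\ldots,n+1\}$. Each block consists of one or two consecutive
  numbers. If $i$ and $j$ are in different blocks, then $\pi(X)$ and
  $\pi(X\oplus i\oplus j)$ have distance $1$ or $2$ for every vertex
  $X$, so
  \begin{equation}\label{eq:blocks}
    X \text{ and } X\oplus i\oplus j \text{ are not both in } S_C.
  \end{equation}

  Let $U\neq V$. Let $I=\{i_1<\cdots<i_{2t}\}$ be $U\oplus V$ if this
  set has even size, and $(U\oplus V)\cup\{n+1\}$ otherwise. We claim
  that $x_i=\phi_f(U)_i+\phi_f(V)_i$ is not constant on $I$. As
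  $x_{n+1}=0$, this gives both (\ref{eq:uso}) and the condition in
  Theorem~\ref{thm:BG}~(i).

  Suppose that $x_i$ is constant on $I$. We have
  \[
    x_i=|(U\oplus V)\cap\{i,\ldots,n\}|+f(U)+f(V)
        +f(U\oplus i)+f(V\oplus i),
  \]
  and the first term alternates in parity along $I$. With
  $I_U=\{i\in I:f(U\oplus i)=1\}$ and $I_V=\{i\in I:f(V\oplus i)=1\}$,
  it follows that $I_U\oplus I_V$ is one of the two sets
  $\{i_1,i_3,\ldots\}$ and $\{i_2,i_4,\ldots\}$. Each of these has $t$
  elements, in pairwise different blocks. By (\ref{eq:blocks}), each of
  $I_U$ and $I_V$ lies within one block. Hence $t\leq 2$.

  If $t=1$, then $U\oplus i_1=V\oplus i_2$ and
  $U\oplus i_2=V\oplus i_1$. So $|I_U|=|I_V|$, which contradicts
  $|I_U\oplus I_V|=1$. If $t=2$, then $I_U\oplus I_V=\{i,i'\}$ with
  $i\in I_U$ and $i'\in I_V$, and the other two elements $j,j'$ of $I$
  are in different blocks. But $U\oplus i$ and
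  $V\oplus i'=(U\oplus i)\oplus j\oplus j'$ are both in $S_C$, which
  contradicts (\ref{eq:blocks}).
\end{proof}

\section{Short Lists of Outmap Values}\label{sec:lists}

An outmap value has $n$ bits. We show that $O(\log^2n)$ bits suffice
once a small sample of values is known. This holds for arbitrary USOs.

\begin{lemma}[Short lists]\label{lem:lists}
  Let $n$ be sufficiently large and $\phi$ a USO of the $n$-cube. There
  is a set $R_0$ of at most $2^n/n^3$ vertices such that for every
  vertex $U$, the list
  \[
    L(U)=\{\sigma\subseteq[n]:
    (\sigma\oplus\phi(V))\cap(U\oplus V)\neq\emptyset
    \text{ for all } V\in R_0\setminus\{U\}\}
  \]
  contains $\phi(U)$ and has at most $(2n+1)^{5\log n}$ elements.
\end{lemma}

\begin{proof}
  By (\ref{eq:uso}), $\phi(U)\in L(U)$ for every choice of $R_0$. For
  $U,\sigma\subseteq[n]$, let
  \[
    K(U,\sigma)=\{V\in Q:(\sigma\oplus\phi(V))\cap(U\oplus V)=\emptyset\}.
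  \]
  Draw $\lfloor 2^n/n^3\rfloor$ vertices independently and uniformly. If
  $|K(U,\sigma)|>n^5$, they all miss $K(U,\sigma)\setminus\{U\}$ with
  probability at most $e^{-n^2/2}<4^{-n}$. As there are $4^n$ pairs
  $(U,\sigma)$, we can choose $R_0$ such that $\sigma\in L(U)$ always
  implies $|K(U,\sigma)|\leq n^5$.

  Now let $\sigma\in L(U)$. For each $J\subseteq[n]$, the face through
  $U$ with carrier $J$ has a vertex $V$ with
  $\phi(V)\cap J=\sigma\cap J$. This means that
  \[
    U\oplus V\ \subseteq\ J\ \subseteq\ [n]\setminus(\sigma\oplus\phi(V)).
  \]
  In particular, $V\in K(U,\sigma)$, and the same $V$ occurs for at most
  $2^{n-|U\oplus V|-|\sigma\oplus\phi(V)|}$ sets $J$. Some $V$ occurs
  for at least $2^n/n^5$ sets, and it satisfies
  \[
    |U\oplus V|+|\sigma\oplus\phi(V)|\leq 5\log n.
  \]
  For fixed $\phi$ and $U$, the pair $(U\oplus V,\sigma\oplus\phi(V))$
  determines $\sigma$. At most $(2n+1)^{5\log n}$ pairs of subsets of
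  $[n]$ have total size at most $5\log n$.
\end{proof}

\section{Loose Vertices}\label{sec:loose}

In this section and the next, $n$ is sufficiently large, and we encode a
given $f\in\G_n$ by a bit string. We use the parameters
\[
  q=\lfloor n^{1/97}\rfloor,\qquad k=q^8,\qquad d=q^9,\qquad D=q^{10},
  \qquad s=\frac{2^n}{qn}.
\]
The string is written in five steps, and it is read by a \emph{decoder}
that initially knows only $n$. A step is \emph{cheap} if it writes
$O(s\log^2n)$ bits; all implied constants are absolute. A set of $O(s)$
vertices can be written in a field of fixed length $O(s\log n)$, since
$Q$ has at most $(e2^n/m)^m$ subsets of size at most $m$.

The decoder maintains a set of \emph{open} vertices, initially $Q$. It
\emph{closes} vertices only as specified below, and it knows $f$ on all
closed vertices. We write $S_t$ for the set of open vertices after Step
$t$. Thus the string written so far determines both $S_t$ and the
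restriction of $f$ to $Q\setminus S_t$.

In \emph{Step 1}, we write the set $R_0$ of Lemma~\ref{lem:lists} for
$\phi_f$, together with the values of $\phi_f$ on $R_0$. This takes
$O(2^n/n^2)$ bits and is cheap. The decoder can now compute all lists
$L(U)$. By (\ref{eq:phif}), the bit $f(U)$ and the position of
$\phi_f(U)$ in $L(U)$ determine $f$ on $B(U)$. Writing these
$O(\log^2n)$ bits is called \emph{revealing} $B(U)$, and it closes all
vertices of $B(U)$.

Since $O(2^n/n)$ balls cover the cube, this already proves
$\log|\G_n|=O(2^n\log^2n/n)$. For the sharp bound, we reveal only $O(s)$
balls and let the decoder infer most other values from the tournaments.

\begin{definition}[Loose vertex]
  A vertex $W$ is \emph{loose} if $T_W$ does not contain $k$ pairwise
  node-disjoint cyclic triangles.
\end{definition}

For each loose $W$, fix a maximal family of node-disjoint cyclic
triangles, and let $E_W\subseteq[n]$ be their union. Then $|E_W|\leq3k$,
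and every cyclic triangle meets $E_W$. So $T_W$ linearly orders
$[n]\setminus E_W$. A pair $\{j,l\}\subseteq[n]\setminus E_W$ is
\emph{far} at $W$ if at least $k$ elements lie between $j$ and $l$ in
this order.

\begin{lemma}\label{lem:sample}
  There is a set $R$ of at most $2s$ vertices with the following
  properties.
  \begin{itemize}
  \item[(i)] If $W$ is not loose, then $T_W$ has a cyclic triangle
    $\tau$ such that $W\oplus J\in B(R)$ for all nonempty
    $J\subseteq\tau$.
  \item[(ii)] If $W$ is loose and $\{j,l\}$ is far at $W$, then some
    $i\notin E_W$ between $j$ and $l$ satisfies
    $W\oplus ij,\,W\oplus il\in B(R)$.
  \end{itemize}
\end{lemma}

\begin{proof}
  There are at most $n^22^n$ requirements. For each of them, we have $k$
  pairwise disjoint sets of at most seven vertices, and it suffices that
  $B(R)$ contains one of these sets. In (i), the sets come from $k$
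  disjoint cyclic triangles, and in (ii) from $k$ choices of $i$.

  Put each vertex into $R$ independently with probability $1/(qn)$.
  Consider one requirement and the at most $7k$ vertices in its sets.
  For each such vertex $X$, at least $n+1-14k\geq n/2$ elements of
  $B(X)$ are not in the ball of any of the others. The set $R$ contains
  one of these elements with probability at least
  $1-e^{-1/(2q)}\geq 1/(3q)$, and then $X\in B(R)$. These events are
  independent for the different $X$. So the requirement is violated with
  probability at most
  \[
    \left(1-(3q)^{-7}\right)^k\leq e^{-q/3^7}.
  \]
  Repair each violated requirement by adding at most seven vertices to
  $R$. The expected size of the resulting set is at most
  $s+7n^22^ne^{-q/3^7}\leq 2s$.
\end{proof}

In \emph{Step 2}, we write $R$ and reveal $B(U)$ for all $U\in R$. This
is cheap. The decoder then closes every vertex $W$ that has a cyclic
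triangle as in Lemma~\ref{lem:sample}~(i). It recognizes such a triangle
from the values on $B(R)$, and these values determine $f(W)$ by
Lemma~\ref{lem:force}. Consequently, \emph{all vertices of $S_2$ are
loose}.

The next step exploits that a loose vertex gives access to almost all
values at distance $2$.

\begin{lemma}[Step 3]\label{lem:step3}
  There is a cheap step after which $|S_3|\leq 3Ds$, and
  $|S_3\cap B(U)|\leq D$ for all vertices $U$.
\end{lemma}

\begin{proof}
  We make two passes through $Q$ in a fixed order. In the first pass, a
  vertex $W$ is \emph{selected} if, at its turn, it is open and has more
  than $dn$ open vertices at distance $2$. The decoder can check this. A
  selected vertex $W$ is loose; we write $E_W$ and reveal $B(W)$.

  The decoder now considers all distinct $i,j,l\notin E_W$ with
  $W\oplus ij,\,W\oplus il\in B(R)$. By (\ref{eq:arc}), it can check
  whether $j\to i\to l$ in $T_W$. If so, transitivity gives $j\to l$,
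  and the decoder computes $f(W\oplus jl)$ from (\ref{eq:arc}) and
  closes $W\oplus jl$. By Lemma~\ref{lem:sample}~(ii), this covers all
  far pairs $\{j,l\}$. At most $3kn+kn\leq dn/2$ pairs are not far, so
  at least $dn/2$ open vertices get closed. Hence at most
  $2^{n+1}/(dn)=2s/k$ vertices are selected. Each takes
  $O(k\log n+\log^2n)$ bits, so the pass is cheap.

  Let $S$ be the set of open vertices after this pass. No vertex of $S$
  was selected, so each has at most $dn$ vertices of $S$ at distance
  $2$. Therefore
  \[
    \sum_{U\in Q}|S\cap B(U)|^2=\sum_{W,X\in S}|B(W)\cap B(X)|
    \leq (n+1+2n+2dn)|S|\leq 3dn|S|.
  \]
  Since $\sum_U|S\cap B(U)|=(n+1)|S|$, the Cauchy-Schwarz inequality
  bounds the left-hand side from below by $n^2|S|^2/2^n$. It follows
  that $|S|\leq 3d2^n/n=3Ds$.

  In the second pass, we reveal $B(U)$ if it contains more than $D$ open
  vertices at the turn of $U$. This happens at most $3s$ times, so the
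  second pass is cheap, too.
\end{proof}

\section{Triangle Tests}\label{sec:tests}

The decoder knows that the vertices of $S_3$ are loose, so it can expect
a typical triangle in their tournaments to be non-cyclic. We let it
guess values on this basis, and we write down the few places where it is
wrong.

\begin{definition}[Test]
  Let $W\in S_3$, and let $\tau=\{i,j,l\}$ be a set of three
  coordinates. The \emph{members} of $(W,\tau)$ are the vertices
  $W\oplus ij$, $W\oplus jl$ and $W\oplus il$. The pair $(W,\tau)$ is a
  \emph{candidate} if at least two members are in $S_3$. A candidate is
  a \emph{test} if none of $W\oplus i$, $W\oplus j$, $W\oplus l$ is in
  $S_3$.
\end{definition}

The decoder knows all tests. For a test with $i<j<l$, we give its three
members, in the above order, the \emph{labels}
\[
  a_W(i,j)+f(W),\qquad a_W(j,l)+f(W),\qquad a_W(l,i)+f(W).
\]
By (\ref{eq:arc}), the label of a member $X$ is $f(X)$ plus a bit that
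the decoder knows after Step 3. The test \emph{fails} if all three
labels are equal, which means that $\tau$ is cyclic in $T_W$. A member
is \emph{critical} if the other two members have equal labels. Every
test has a critical member, because two of any three bits agree.

We need two more parameters,
\[
  \delta=\frac{1}{kD^3}=q^{-38},\qquad
  \Delta=\frac{D^2}{\delta^2}=q^{96}\leq\frac nq.
\]

\begin{lemma}\label{lem:tests}\leavevmode
  \begin{itemize}
  \item[(i)] For $W\in S_3$ and $i\in[n]$, at most $2D^2$ candidates
    $(W,\tau)$ have $i\in\tau$.
  \item[(ii)] For $W\in S_3$, at most $2D^3$ candidates $(W,\tau)$ are
    not tests.
  \item[(iii)] At most $18s/\delta$ tests fail.
  \item[(iv)] Two distinct vertices are common members of at most $2D$
    tests.
  \end{itemize}
\end{lemma}

\begin{proof}
  Consider the graph on $[n]$ in which $\{i,j\}$ is an edge if
  $W\oplus ij\in S_3$. Its degrees are at most $D$, since
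  $W\oplus ij\in B(W\oplus i)$. The triple of a candidate spans at least
  two edges, and at most $\binom D2+D^2\leq 2D^2$ such triples contain
  $i$. This is (i). Part (ii) follows because at most $D$ coordinates
  $i$ have $W\oplus i\in S_3$. If $(W,\tau)$ fails, then $\tau$ meets
  $E_W$. So at most $3k\cdot2D^2|S_3|\leq 18kD^3s$ tests fail, which is
  (iii).

  For (iv), two members $X,Y$ of a test $(W,\{i,j,l\})$ can be written
  as $X=W\oplus ij$ and $Y=W\oplus il$. Then $\{j,l\}=X\oplus Y$, which
  leaves two choices for $j$. There are at most $D$ choices for
  $W\in S_3\cap B(X\oplus j)$, and these choices determine the test.
\end{proof}

\begin{lemma}[Step 4]\label{lem:step4}
  There is a cheap step after which at most $48\Delta s$ tests have a
  critical member in $S_4$.
\end{lemma}

\begin{proof}
  We write a set $P\subseteq S_3$, to be chosen below, and the values of
  $f$ on $P$. A test is a \emph{witness} for $Z\in S_3$ if $Z$ is a
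  critical member and the other two members are in
  $P\cup(Q\setminus S_3)$. The decoder can recognize witnesses. For each
  $Z\in S_3\setminus P$ that has a witness, it takes the first one in a
  fixed order, and it guesses the value of $f(Z)$ for which this test
  does not fail. We write the set of vertices whose guess is wrong. The
  decoder corrects these guesses, and it closes $P$ and all vertices
  that have a witness.

  Let $P$ contain each vertex of $S_3$ independently with probability
  $\delta$. Note that the tests, their labels and their critical members
  do not depend on $P$. We bound three expectations.

  First, the expected size of $P$ is at most $3\delta Ds\leq s$.

  Second, a wrong guess for $Z$ comes from a witness that fails. In a
  test with member $Z$, at least one other member is in $S_3$. So the
  test is a witness for $Z$ with probability at most $\delta$. By
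  Lemma~\ref{lem:tests}~(iii), the expected number of wrong guesses is
  at most $3\delta\cdot18s/\delta=54s$.

  Third, suppose that $Z\in S_3$ is critical in exactly $t$ tests. By
  Lemma~\ref{lem:tests}~(iv), each of them shares a member other than
  $Z$ with at most $4D$ of them, including itself. So we can greedily
  pick at least $t/(4D)$ of these tests that pairwise share only the
  member $Z$. They are witnesses for $Z$ independently, each with
  probability at least $\delta^2$. Hence
  \[
    t\cdot\Pr[Z\in S_4]\leq t\,e^{-\delta^2t/(4D)}\leq 4D/\delta^2.
  \]
  Summing over $Z\in S_3$, the expected number of tests with a critical
  member in $S_4$ is at most $3Ds\cdot4D/\delta^2=12\Delta s$.

  By Markov's inequality, there is a choice of $P$ for which the three
  quantities are at most $4s$, $216s$ and $48\Delta s$, respectively.
  For this choice, the step is cheap.
\end{proof}

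Call a test \emph{bad} if it has a critical member in $S_4$, and
\emph{live} if it has at least two members in $S_4$. The decoder knows
which tests are live. It need not know which are bad, but it can use the
fact that few are.

\begin{lemma}[Step 5]\label{lem:step5}
  There is a cheap step after which every vertex of $S_5$ is a member of
  fewer than $\Delta$ live tests.
\end{lemma}

\begin{proof}
  Each live test casts a vote on $f(X)$ for each of its members
  $X\in S_4$. If the test has a member $Z\notin S_4$, it votes for the
  value that makes the label of $X$ different from the known label of
  $Z$. Otherwise it votes for $0$.

  A live test that is not bad votes correctly. Indeed, it has a critical
  member $Z$, and $Z\notin S_4$. Its other two members $X,Y$ are then in
  $S_4$, so neither is critical. This means that the labels of $X$ and
  $Y$ both differ from that of $Z$.

  For each $X\in S_4$ that is a member of at least $\Delta$ live tests,
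  the decoder guesses $f(X)$ by majority, with ties resolved as $0$. If
  the guess is wrong, $X$ is a member of at least $\Delta/2$ bad tests.
  By Lemma~\ref{lem:step4}, there are at most
  $3\cdot48\Delta s/(\Delta/2)=288s$ wrong guesses. We write the set of
  these vertices, and the decoder corrects them and closes all guessed
  vertices.
\end{proof}

Now few vertices are left open.

\begin{lemma}\label{lem:final}
  $|S_5|\leq(1-9/q)^{-1}\,2^{n+1}/n$.
\end{lemma}

\begin{proof}
  There are $n|S_5|$ pairs $(W,U)$ such that $W\in S_5$ and $U$ is a
  neighbor of $W$. In at most $2\cdot2^n$ of them, $U$ has at most two
  neighbors in $S_5$.

  For each other pair, write $U=W\oplus i$ and choose two more neighbors
  $U\oplus j$ and $U\oplus l$ of $U$ in $S_5$. Then $(W,\{i,j,l\})$ is a
  candidate with two members in $S_5$, and each candidate arises from at
  most three pairs. By Lemma~\ref{lem:tests}~(ii), at most $2D^3|S_5|$
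  of these candidates are not tests. The others are live tests with a
  member in $S_5$, and by Lemma~\ref{lem:step5}, there are at most
  $\Delta|S_5|$ of those. Using $D^3\leq\Delta\leq n/q$, we get
  \[
    n|S_5|\leq 2^{n+1}+3(2D^3+\Delta)|S_5|
    \leq 2^{n+1}+\frac{9n}{q}|S_5|.\qedhere
  \]
\end{proof}

\section{Counting PUSOs, Odd USOs and Bow USOs}\label{sec:counting}

We can now prove our main result.

\begin{theorem}[Number of PUSOs]\label{thm:main}\leavevmode
  \begin{itemize}
  \item[(i)] As $n\to\infty$,
    $\log\puso(n)\leq\left(1+O(n^{-1/100})\right)2^n/n$.
  \item[(ii)] As $n\to\infty$, $\log\puso(n)\geq(1-o(1))\,2^n/n$.
  \item[(iii)] If $n\geq4$ is a power of two, then
    $\log\puso(n)\geq 2^n/n+1$.
  \end{itemize}
  Moreover, each of $\log\odd(n)$, $\log\border(n)$ and $\log\bow(n)$ is
  $(2+o(1))\,2^n/n$.
\end{theorem}

The theorem follows from two bounds on USOs. The upper bound comes
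first.

\begin{lemma}\label{lem:upper}
  $\log\odd(n)\leq\log\bow(n)\leq\left(1+O(n^{-1/100})\right)2^{n+1}/n$.
\end{lemma}

\begin{proof}
  Given $f\in\G_n$, perform Steps 1 to 5, and then write the values of
  $f$ on $S_5$ in a fixed order. The resulting string determines $f$. By
  Lemma~\ref{lem:final}, its length is at most
  \[
    O(s\log^2n)+\frac{2^{n+1}}{(1-9/q)\,n}
    =\left(1+O\!\left(\frac{\log^2n}{q}\right)\right)\frac{2^{n+1}}{n}.
  \]
  We have $\log^2n/q=O(n^{-1/100})$, and there are fewer than $2^{m+1}$
  strings of length at most $m$. The claim follows from (\ref{eq:G}).
\end{proof}

For the lower bound, let $A(r)$ be the largest size of a code of length
$r$. If $r+1$ is a power of two, Hamming codes give
$A(r)=2^r/(r+1)$~\cite{Ham}. Kabatiansky and Panchenko~\cite{KP} proved
that
\begin{equation}\label{eq:KP}
  A(r)=(1-o(1))\,\frac{2^r}{r+1}
\end{equation}
as $r\to\infty$ through all integers.

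\begin{lemma}\label{lem:lower}
  For $n\geq2$ and $r=\lfloor n/2\rfloor$, we have
  $\log\odd(n)\geq 2^{n-r}A(r)$.
\end{lemma}

\begin{proof}
  Apply Lemma~\ref{lem:pairs} to a code $C$ of size $A(r)$. Each fiber
  of $\pi$ has $2^{n-r}$ elements, so $|S_C|=2^{n-r}A(r)$. Since
  $S_C\neq Q$, two distinct functions that vanish outside $S_C$ do not
  differ by a constant. By Lemma~\ref{lem:switch}, the $2^{|S_C|}$ odd
  USOs obtained are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Lemma~\ref{lem:lower} and (\ref{eq:KP}) give
  $\log\odd(n)\geq(2-o(1))2^n/n$. With Lemma~\ref{lem:upper} and
  $\border(n)=\odd(n)$, this proves the last statement. Parts (i) and
  (ii) follow from the same two bounds in dimension $n-1$, because
  $\puso(n)=2\,\odd(n-1)$. For (iii), we use Lemma~\ref{lem:lower} in
  dimension $n-1$. Here $r+1=n/2$ is a power of two, so
  $\log\odd(n-1)\geq 2^{n-1}/(n/2)=2^n/n$.
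\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have determined the logarithms of the numbers of PUSOs, border USOs
and odd USOs up to a factor of $1+o(1)$. To first order in the exponent,
the count is attained by complementing arbitrary subsets of one fixed
set of vertices in the Klee-Minty cube.

The second-order term remains open. For powers of two,
Theorem~\ref{thm:main} puts $\log\puso(n)-2^n/n$ between $1$ and
$O(2^n/n^{1.01})$. We have not optimized the exponent $1.01$, and our
upper bound is useful only in very large dimensions. One may also ask
for the structure of a typical odd USO. In particular, does it come with
a global pairing of most coordinates, as in Lemma~\ref{lem:pairs}, or
can the pairing vary from vertex to vertex?

\begin{thebibliography}{99}

\bibitem{BMS} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in
  hypergraphs. \emph{J. Amer. Math. Soc.}, 28:669--709, 2015.

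\bibitem{BTW} J.~Balogh, A.~Treglown, and A.~Z. Wagner. Applications of
  graph containers in the Boolean lattice. arXiv:1602.05870, 2016.

\bibitem{BPP} N.~Bansal, R.~A. Pendavingh, and J.~G. van der Pol. On the
  number of matroids. \emph{Combinatorica}, 35:253--277, 2015.

\bibitem{BG} V.~Bosshard and B.~G\"artner. Pseudo unique sink
  orientations. arXiv:1704.08481, 2017.

\bibitem{FGKS} J.~Foniok, B.~G\"artner, L.~Klaus, and M.~Sprecher.
  Counting unique-sink orientations. \emph{Discrete Appl. Math.},
  163:155--164, 2014.

\bibitem{GGL} Y.~Gao, B.~G\"artner, and J.~Lamperski. A new
  combinatorial property of geometric unique sink orientations.
  arXiv:2008.08992, 2020.

\bibitem{Ham} R.~W. Hamming. Error detecting and error correcting codes.
  \emph{Bell Syst. Tech. J.}, 29:147--160, 1950.

\bibitem{KP} G.~A. Kabatiansky and V.~I. Panchenko. Unit sphere packings
  and coverings of the Hamming space. \emph{Problems Inform.
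  Transmission}, 24(4):261--272, 1988.

\bibitem{KW} D.~J. Kleitman and K.~J. Winston. On the number of graphs
  without 4-cycles. \emph{Discrete Math.}, 41:167--172, 1982.

\bibitem{Mat} J.~Matou\v{s}ek. The number of unique-sink orientations of
  the hypercube. \emph{Combinatorica}, 26(1):91--99, 2006.

\bibitem{ST} D.~Saxton and A.~Thomason. Hypergraph containers.
  \emph{Invent. Math.}, 201:925--992, 2015.

\bibitem{StW} A.~Stickney and L.~Watson. Digraph models of Bard-type
  algorithms for the linear complementarity problem. \emph{Math. Oper.
  Res.}, 3:322--333, 1978.

\bibitem{SzW} T.~Szab\'o and E.~Welzl. Unique sink orientations of
  cubes. In \emph{Proc. 42nd IEEE Symposium on Foundations of Computer
  Science}, pages 547--555, 2001.

\end{thebibliography}

\end{document}
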